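\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\vol}{\, Vol_{\theta}}
\newcommand{\gr}{\nabla f}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove the sharp Lichnerowicz bound for the first eigenvalue of the
sub-Laplacian on a compact strictly pseudoconvex pseudohermitian
three-manifold with no assumption on the CR Paneitz operator, and we show that
only the standard sphere attains it. The coefficient of the torsion in the
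curvature hypothesis cannot be lowered. We also prove the CR Obata theorem for
the horizontal Hessian equation on complete manifolds with arbitrary torsion.
In dimension three the solution has to be non-constant along the Reeb field,
and examples show that this condition is needed.
\end{abstract}

\title[The CR Lichnerowicz and Obata theorems]{The CR Lichnerowicz and Obata
theorems without conditions on the Paneitz operator or on the divergence of
the torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Lichnerowicz \cite{Li}, the first positive eigenvalue of the
Laplacian on a compact $m$-dimensional Riemannian manifold $(M,h)$ with
$Ric\ge (m-1)h$ is at least $m$. Obata \cite{O} proved that equality singles
out the round sphere. He derived this from a statement that needs neither
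compactness nor a curvature bound: a complete manifold carrying a function
$f\not\equiv0$ with
\begin{equation}\label{clasob}
D^2f=-fh
\end{equation}
is isometric to the unit sphere.

On a strictly pseudoconvex pseudohermitian manifold $(M,\theta)$ of dimension
$2n+1$, the Ricci bound is replaced by the following condition on the
pseudohermitian Ricci tensor and the pseudohermitian torsion $A$:
\begin{equation}\label{condm}
Ric(X,X)+4A(X,JX)\ge k_0\,g(X,X),\qquad X\in H=Ker\,\theta,
\end{equation}
where $k_0>0$ is a constant. If $M$ is compact, the first positive eigenvalue
of the sub-Laplacian then satisfies $\lambda_1\ge\frac n{n+1}k_0$. This is due
to Greenleaf \cite{Gr} for $n\ge3$ and to Li and Luk \cite{LL} for $n=2$. For
$n=1$ it was proved in \cite{LL} under a condition on the covariant derivative
of $A$, and by Chiu \cite{Chi} under the assumption that the CR Paneitz
operator is non-negative.

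Chang and Chiu conjectured that equality holds only on the standard sphere,
again with the Paneitz assumption when $n=1$, and proved this for $A=0$
\cite{CC1,CC2}. Ivanov and Vassilev \cite[Theorem~1.2]{IV1} proved it for
divergence-free torsion. The conjecture was then settled by Li and Wang
\cite{LW} for $n\ge2$ and by Ivanov and Vassilev \cite{IV2} for $n=1$, see also
\cite[Section~6]{LW}.

The Paneitz assumption is a real restriction. It holds on embeddable
three-manifolds, by a theorem of Takeuchi \cite{T1}. It fails on the Rossi
spheres \cite{CCY}, although those close to the standard sphere satisfy
\eqref{condm}. In general the operator is only bounded below \cite{T2}. In the
corresponding theorem for the Kohn Laplacian the assumption cannot be removed,
see \cite{CY}. Our first result shows that for the sub-Laplacian it can be
removed, both from the estimate and from the case of equality.

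\begin{thrm}\label{main1}
Let $(M,\theta)$ be a compact strictly pseudoconvex pseudohermitian manifold of
dimension three which satisfies \eqref{condm}. Then $\lambda_1\ge\frac12k_0$.
If equality holds then, after multiplying $\theta$ by a positive constant,
$(M,\theta)$ is the standard Sasakian unit sphere in $\mathbb C^2$.
\end{thrm}

Together with \cite{Gr,LL,LW} this gives one statement for all dimensions.

\begin{cor}
Let $(M,\theta)$ be a compact strictly pseudoconvex pseudohermitian manifold of
dimension $2n+1\ge3$ which satisfies \eqref{condm}. Then
$\lambda_1\ge\frac n{n+1}k_0$, and equality holds only if $(M,\theta)$ is
homothetic to the standard sphere.
\end{cor}

In dimension three, \eqref{condm} says that $\frac12S-4|A|\ge k_0$, where $S$
is the pseudohermitian scalar curvature and $|A|$ is the operator norm. The
coefficient $4$ is optimal.

\begin{thrm}\label{main2}
For every $c\in[0,4)$ there are a strictly pseudoconvex pseudohermitian
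structure on $S^3$ and a constant $k_0>0$ such that
$Ric(X,X)+cA(X,JX)\ge k_0\,g(X,X)$ on $H$, but $\lambda_1<\frac12k_0$.
\end{thrm}

We turn to the CR version of \eqref{clasob}, in which $\nabla$ is the
Tanaka-Webster connection and $\xi$ is the Reeb field:
\begin{equation}\label{e:hessian}
\nabla^2f(X,Y)=-fg(X,Y)-df(\xi)\,\omega(X,Y),\qquad X,Y\in H.
\end{equation}
For $n\ge2$ this equation is known to characterize the sphere among compact
manifolds \cite{LW}, and among complete manifolds with divergence-free torsion
\cite[Theorem~1.3]{IV1}. The survey \cite[Theorem~7.2]{IV3} records the latter
as the best result in the non-compact case. For $n=1$ the complete case was
considered only when $A=0$. We make no assumption on the torsion.

\begin{thrm}\label{main3}
Let $(M,\theta)$ be a strictly pseudoconvex pseudohermitian manifold of
dimension $2n+1\ge3$ which is complete for the metric $h=g+\theta^2$. Let
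$f\not\equiv0$ be a smooth real function satisfying \eqref{e:hessian}. If
$n=1$, assume also that $\xi f\not\equiv0$. Then $(M,\theta)$ is the standard
Sasakian unit sphere in $\mathbb C^{n+1}$.
\end{thrm}

The condition $\xi f\not\equiv0$ cannot be dropped. In Section~\ref{ss:ex} we
give solutions with $\xi f\equiv0$ on a complete $S^2\times\mathbb R$ and on
Sasakian lens spaces. The latter show that this condition is also needed in the
three-dimensional part of \cite[Theorem~1.3]{IV1}.

The earlier proofs of the eigenvalue bound apply a Bochner formula to the
eigenfunction. We apply one instead to a complex solution $\varphi$ of
$\triangle\varphi+2i\sqrt3\,\xi\varphi=f$. For this Folland-Stein operator the
formula contains exactly the tensor in \eqref{condm} and no Paneitz term. The
passage from such a formula to a Poincar\'e inequality is the duality argument
of H\"ormander \cite{H}, and it yields an inequality of Brascamp-Lieb type
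\cite{BL}, Theorem~\ref{t:BL}.

Theorem~\ref{main3} follows the plan of \cite{IV1}: show that $A=0$, then apply
Obata's theorem. For extremal eigenfunctions on compact manifolds, it was shown
in \cite{LW} and \cite{IV2} that $|A|$ is constant along the gradient flow of
$f$, and the proofs were completed by integration by parts. We obtain the
constancy from a closed one-form and then follow the flow to a critical point,
which needs only completeness. In dimension three the closedness of this form
is the main difficulty. We derive it from a pair of transport equations.

\begin{conv}
All manifolds are connected and have no boundary. The letters $X,Y,W$ denote
horizontal vector fields, $\{e_a\}$ is a local orthonormal basis of $H$, and
repeated indices are summed. For complex horizontal vectors we write
$\langle Z,Z'\rangle=g(Z,\overline{Z'})$, with all tensors extended complex
multilinearly.
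\end{conv}

\section{Preliminaries on pseudohermitian manifolds}

We use the normalizations of \cite[Section~2]{IV1}, where the facts below can
be found.

\subsection{The Tanaka-Webster connection}
On $H$ we have $d\theta(X,Y)=2\omega(X,Y)=2g(JX,Y)$. The connection $\nabla$
preserves $\theta,\xi,g,J$, and its torsion is
\[
T(X,Y)=2\omega(X,Y)\xi,\qquad T(\xi,X)=AX.
\]
The endomorphism $A$ is symmetric and $AJ=-JA$. We write $A(X,Y)=g(AX,Y)$, so
that $2A$ is the Lie derivative of $g$ along $\xi$. For a one-form $\eta$ and
arbitrary vectors $B,C$,
\begin{equation}\label{e:d}
d\eta(B,C)=(\nabla_B\eta)C-(\nabla_C\eta)B+\eta(T(B,C)).
\end{equation}
The horizontal gradient of $u$ is $\nabla u$. The divergence
$\dv W=g(\nabla_{e_a}W,e_a)$ is the divergence with respect to
$Vol_\theta=\theta\wedge\omega^n$, and $\xi$ preserves this volume form. The
sub-Laplacian is $\triangle u=-\dv\nabla u$. On a compact manifold its spectrum
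is discrete and its kernel consists of the constants. We put
\[
Q(X,Y)=g(QX,Y)=Ric(X,Y)+4A(X,JY),
\]
which is a symmetric tensor. The unit sphere has $A=0$, $Q=2(n+1)g$ and
$\lambda_1=2n$. Replacing $\theta$ by $c\,\theta$ divides both $k_0$ and
$\lambda_1$ by $c$.

\subsection{The Ricci identities}
For a function $u$ and a horizontal field $W$,
\begin{gather}
\dv J\nabla u=2n\,\xi u,\qquad \nabla_\xi\nabla u=\nabla(\xi u)-A\nabla u,
\label{e:ric1}\\
\nabla^2_{X,Y}W-\nabla^2_{Y,X}W=R(X,Y)W-2\omega(X,Y)\nabla_\xi W.\label{e:ric2}
\end{gather}
In dimension three we set $K=S/2$. Then $Ric=Kg$ on $H$, and $R(e,Je)=-KJ$ for
every unit horizontal vector $e$.

\subsection{The Folland-Stein operators}
We need the following classical result. It is due to Folland and Stein
\cite{FS} on the Heisenberg group. For the general case see
\cite[Section~18]{BG}.

\begin{thrm}\label{t:FS}
Let $(M,\theta)$ be a strictly pseudoconvex pseudohermitian three-manifold and
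let $t$ be a real number which is not an odd integer. Then $\triangle+2it\xi$
is hypoelliptic: a distribution whose image is smooth is itself smooth.
\end{thrm}

In this normalization $\triangle+2i\xi$ annihilates the CR functions.

\section{The eigenvalue estimate in dimension three}

In this section $M$ is compact and three-dimensional. For a horizontal field
$W$, let $(\nabla W)_{[-1]}$ be the trace-free symmetric part of the
endomorphism $X\mapsto\nabla_XW$ of $H$.

\subsection{A Bochner formula for a Folland-Stein operator}

\begin{lemma}
Every real horizontal vector field $W$ satisfies
\begin{equation}\label{e:bochW}
\frac12\int_M\big[(\dv W)^2+(\dv JW)^2\big]\vol
=\int_M\big[|(\nabla W)_{[-1]}|^2+Ric(W,W)+2g(\nabla_\xi W,JW)\big]\vol.
\end{equation}
\end{lemma}

\begin{proof}
Taking a trace in \eqref{e:ric2} gives
\[
\dv\big(\nabla_WW-(\dv W)W\big)
=tr(\nabla W\circ\nabla W)-(\dv W)^2+Ric(W,W)+2g(\nabla_\xi W,JW).
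\]
Since $H$ has rank two,
$\nabla W=\frac12(\dv W)\,Id-\frac12(\dv JW)J+(\nabla W)_{[-1]}$. Hence
\[
tr(\nabla W\circ\nabla W)=\tfrac12(\dv W)^2-\tfrac12(\dv JW)^2+|(\nabla W)_{[-1]}|^2,
\]
and the claim follows by integration.
\end{proof}

For a smooth complex function $\varphi$ we define
\begin{equation}\label{e:Z}
Z_\varphi=\nabla\varphi-i\sqrt3\,J\nabla\varphi,\qquad
\cL\varphi=-\dv Z_\varphi=\triangle\varphi+2i\sqrt3\,\xi\varphi .
\end{equation}

\begin{prop}\label{p:boch}
For every smooth complex function $\varphi$, the field $Z=Z_\varphi$ satisfies
\begin{equation}\label{e:boch}
2\int_M|\cL\varphi|^2\vol=\int_M\big[|(\nabla Z)_{[-1]}|^2+Q(Z,\overline Z)\big]\vol .
\end{equation}
\end{prop}

\begin{proof}
Put $\ell=\triangle\varphi$ and $m=2i\,\xi\varphi$. By \eqref{e:ric1},
$\dv Z=-(\ell+\sqrt3\,m)$ and $\dv JZ=-i(m+\sqrt3\,\ell)$. Adding
\eqref{e:bochW} for $\re Z$ and for $\im Z$, we get
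\begin{equation}\label{e:b1}
\int_M\big[2|\ell|^2+2|m|^2+2\sqrt3\re(m\bar\ell)\big]\vol
=\int_M\big[|(\nabla Z)_{[-1]}|^2+Ric(Z,\overline Z)
+2\re\langle\nabla_\xi Z,JZ\rangle\big]\vol.
\end{equation}
The endomorphisms $P=1-i\sqrt3J$ and $\overline P=1+i\sqrt3J$ are Hermitian and
commute with $J$. They satisfy
\[
P^2J=4J+2i\sqrt3,\qquad AP=\overline PA,\qquad \overline PP=-2 .
\]
Since $Z=P\nabla\varphi$, these relations and \eqref{e:ric1} give
\[
\langle\nabla_\xi Z,JZ\rangle
=\langle\nabla(\xi\varphi)-A\nabla\varphi,\ 4J\nabla\varphi+2i\sqrt3\,\nabla\varphi\rangle,
\qquad
\langle AZ,JZ\rangle=-2\langle A\nabla\varphi,J\nabla\varphi\rangle .
\]
The numbers $\langle A\nabla\varphi,\nabla\varphi\rangle$ and
$\langle A\nabla\varphi,J\nabla\varphi\rangle$ are real, because $A$ and $JA$
are symmetric. Integrating the terms containing $\nabla(\xi\varphi)$ by parts,
we find
\[
2\re\int_M\langle\nabla_\xi Z,JZ\rangle\vol
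=\int_M\big[-4|m|^2-2\sqrt3\re(m\bar\ell)+4A(Z,J\overline Z)\big]\vol .
\]
Substitute this in \eqref{e:b1} and move the terms containing $m$ to the left.
The integrand there becomes
$2|\ell|^2+6|m|^2+4\sqrt3\re(m\bar\ell)=2|\cL\varphi|^2$.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{l:solve}
Suppose $Q$ is positive definite. For every smooth $f$ with $\int_Mf\vol=0$
there is a smooth $\varphi$ with $\cL\varphi=f$.
\end{lemma}

\begin{proof}
The eigenvalues of $P$ are $1\pm\sqrt3$, so $P$ is invertible. By
\eqref{e:boch} and the positivity of $\lambda_1$, there is a constant $C$ such
that
\begin{equation}\label{e:apriori}
\|\varphi\|_{L^2}\le C\|\cL\varphi\|_{L^2}
\end{equation}
for all smooth $\varphi$ of mean zero. The operator $\cL$ is formally
self-adjoint, and it is hypoelliptic by Theorem~\ref{t:FS}. An $L^2$ function
orthogonal to $\cL(C^\infty)$ is therefore a smooth element of the kernel of
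$\cL$, hence a constant by \eqref{e:apriori}. It follows that there are smooth
$\varphi_j$ of mean zero with $\cL\varphi_j\to f$ in $L^2$. By
\eqref{e:apriori} they converge in $L^2$ to a weak solution of $\cL\varphi=f$,
which is smooth by hypoellipticity.
\end{proof}

\begin{thrm}\label{t:BL}
Let $(M,\theta)$ be a compact strictly pseudoconvex pseudohermitian
three-manifold on which $Q$ is positive definite. Every smooth real function
$f$ of mean zero satisfies
\begin{equation}\label{e:BL}
\int_Mf^2\vol\le2\int_Mg(Q^{-1}\gr,\gr)\vol .
\end{equation}
If equality holds and $\cL\varphi=f$, then $Z_\varphi=2Q^{-1}\gr$ and
$(\nabla Z_\varphi)_{[-1]}=0$.
\end{thrm}

\begin{proof}
Take $\varphi$ from Lemma~\ref{l:solve} and put $Z=Z_\varphi$ and
$Z'=Z-2Q^{-1}\gr$. Since $\dv Z=-f$, we have
$\int_Mg(Z,\gr)\vol=\int_Mf^2\vol$. Expanding $Q(Z',\overline{Z'})$ and using
\eqref{e:boch}, we obtain
\[
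\int_M\big[|(\nabla Z)_{[-1]}|^2+Q(Z',\overline{Z'})\big]\vol
=4\int_Mg(Q^{-1}\gr,\gr)\vol-2\int_Mf^2\vol .
\]
Both claims follow.
\end{proof}

\section{The Hessian equation on a complete manifold}

Throughout this section and the next, $(M,h)$ is complete and $f\not\equiv0$
satisfies \eqref{e:hessian}. With $v=\xi f$ the equation reads
\begin{equation}\label{e:H}
\nabla_X\gr=-fX-vJX .
\end{equation}
We put
\[
p=|\gr|,\qquad N=p^2+f^2,\qquad \Phi=N+v^2,\qquad
\mathcal C=\{p=0\},\qquad U=M\setminus\mathcal C .
\]
On the interior of $\mathcal C$ the function $f$ is locally constant, because
$H$ is bracket generating. By \eqref{e:H} it vanishes there, and so do $v$ and
$\Phi$.

\subsection{The conjugate one-form}
Define a one-form $\eta$ and a horizontal field $V$ by
\[
\eta(X)=g(J\gr,X),\qquad\eta(\xi)=f,\qquad V=\nabla v+J\gr-2A\gr .
\]
On the sphere, with $f$ the real part of a coordinate $z$, the form $\eta$ is
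$d(\im z)$. The identity $V=0$ for $n\ge2$ in the next lemma is formula (4.4)
of \cite{IV1}.

\begin{lemma}\label{l:eta}
\begin{enumerate}
\item[a)] We have $d\eta=\theta\wedge g(JV,\cdot)$. If $n\ge2$ then $V=0$, and
if $n=1$ then $\dv V=0$.
\item[b)] We have
\begin{equation}\label{e:dN}
dN=2v\eta-dv(\gr)\,\theta,\qquad 3\,dv(\gr)=2A(\gr,\gr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{e:H}, $(\nabla_X\eta)Y=-f\omega(X,Y)+vg(X,Y)$, so \eqref{e:d}
gives $d\eta(X,Y)=0$. By \eqref{e:d} and \eqref{e:ric1},
\[
d\eta(\xi,X)=g(J\nabla_\xi\gr-\gr+AJ\gr,X)=g(JV,X).
\]
Thus $d\eta=\theta\wedge\sigma$, where $\sigma=g(JV,\cdot)$ and
$\sigma(\xi)=0$. Differentiating, we get
$d\theta\wedge\sigma=\theta\wedge d\sigma$. The restriction of this identity to
$H$ is $\omega\wedge\sigma=0$, which forces $\sigma=0$ if $n\ge2$. Its
contraction with $\xi$ shows that $d\sigma=0$ on $H$. For $n=1$ this reads
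$0=d\sigma(e,Je)=\dv V$.

b) By \eqref{e:H}, $dN(X)=2v\eta(X)$. Hence $dN=2v\eta+c\,\theta$, where
\[
c=\xi N-2vf=2g(\nabla_\xi\gr,\gr)=2\,dv(\gr)-2A(\gr,\gr).
\]
Taking the exterior derivative gives
\begin{equation}\label{e:ddN}
2\,dv\wedge\eta+2v\,d\eta+dc\wedge\theta+c\,d\theta=0 .
\end{equation}
On the pair $(\gr,J\gr)$ this becomes $2p^2\big(dv(\gr)+c\big)=0$. Both
$dv(\gr)$ and $c$ vanish on $\mathcal C$, so $c=-dv(\gr)$ everywhere.
\end{proof}

\subsection{The gradient flow}

\begin{lemma}\label{l:flow}
The trajectory of $\gr$ starting at $x\in U$ exists for all positive times, and
$N$ is constant on it. It has length at most $\pi$ and converges to a point
$\Pi(x)\in\mathcal C$ with $f(\Pi(x))=\sqrt{N(x)}>0$. If we put $\Pi(x)=x$ on
$\mathcal C$, then $\Pi$ is continuous on $\{f>0\}$.
\end{lemma}

\begin{proof}
By \eqref{e:dN}, $dN(\gr)=0$. The speed $p$ is thus bounded by $\sqrt{N(x)}$,
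and the trajectory exists for all times by completeness. Along it
$f'=p^2=N-f^2$, so $f$ increases to $\sqrt N$. The length is
$\int df/\sqrt{N-f^2}\le\pi$, so the trajectory converges. By \eqref{e:H} we
also have $p'=-fp$. If $f(x)>0$, the length remaining after time $s$ is
therefore at most $p(x)e^{-f(x)s}/f(x)$. Hence the flow converges to $\Pi$
locally uniformly on $\{f>0\}$.
\end{proof}

\subsection{Vanishing of the torsion when $\eta$ is closed}

\begin{lemma}\label{l:closed}
Let $O\subset M$ be an open set which contains, with each point $x$, the
forward trajectory of $x$ and the limit $\Pi(x)$. If $d\eta=0$ on $O$, then
$A\gr=0$ and $dv=-\eta$ on $O\cap U$.
\end{lemma}

\begin{proof}
On $O$ we have $V=0$, so $dv(\gr)=2A(\gr,\gr)$. Comparing with \eqref{e:dN}, we
obtain
\[
A(\gr,\gr)=0,\qquad dN=2v\eta .
\]
Differentiating the second identity gives $dv\wedge\eta=0$. As $\eta\ne0$ on
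$U$, there is a smooth function $\mu$ on $O\cap U$ with $dv=\mu\eta$. Then
$d\mu\wedge\eta=0$, and evaluation on $(\gr,J\gr)$ gives $d\mu(\gr)=0$. The
equation $V=0$ now takes the form
\begin{equation}\label{e:mu}
2A\gr=(\mu+1)J\gr .
\end{equation}
In particular $|\mu+1|\le2|A|$.

Let $x\in O\cap U$ and $q=\Pi(x)$. Take a curve through $q$ with initial
velocity $X\in H_q$. By \eqref{e:H}, in a parallel frame along this curve,
$\gr=-s(fX+vJX)+o(s)$, with $f$ and $v$ evaluated at $q$. Dividing
$A(\gr,\gr)=0$ by $s^2$ gives $A_q(fX+vJX,fX+vJX)=0$. The map $f+vJ$ is
invertible since $f(q)>0$, and therefore $A_q=0$. The function $\mu$ is
constant on the trajectory of $x$, and $|\mu+1|\le2|A|$ tends to zero along it.
Hence $\mu(x)=-1$, and \eqref{e:mu} gives $A\gr=0$.
\end{proof}

\begin{thrm}\label{t:closed}
Let $(M,h)$ be complete, $n\ge1$, and let $f\not\equiv0$ satisfy
\eqref{e:hessian}. If $d\eta=0$, then $(M,\theta)$ is the standard Sasakian
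unit sphere.
\end{thrm}

\begin{proof}
Lemma~\ref{l:closed} with $O=M$ gives $A\gr=0$ and $dv=-\eta$ on $U$. By
\eqref{e:dN}, $d\Phi=0$ on $U$. Since $\Phi=0$ on the interior of $\mathcal C$,
the form $d\Phi$ vanishes on a dense set. Thus $\Phi$ is a constant, which is
positive because $f\not\equiv0$. It follows that $U$ is dense and that
$dv=-\eta$ on $M$.

If $n=1$, then $A\gr=AJ\gr=0$ gives $A=0$ on $U$. If $n\ge2$, we use
\cite[Lemma~4.1]{IV1}. It states that every solution of \eqref{e:hessian} in
dimension at least five satisfies $|\gr|^2\,tr(A^2)=2|A\gr|^2$. In both cases
$A=0$ on $M$.

We conclude as in \cite[Section~6]{IV1} and \cite[Section~4]{LW}. Extend $J$ by
$J\xi=0$. Since $A=0$, the Levi-Civita connection of $h$ is
\[
D_BC=\nabla_BC+\theta(B)JC+\theta(C)JB-\omega(B,C)\xi .
\]
From \eqref{e:H} and $dv=-\eta$ we get
\[
D^2f(X,Y)=-fg(X,Y),\qquad D^2f(X,\xi)=Xv-df(JX)=0,\qquad D^2f(\xi,\xi)=\xi v=-f .
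\]
This is \eqref{clasob}, so $(M,h)$ is the unit sphere in $\mathbb R^{2n+2}$ by
\cite{O}. As $D\xi=J$ is skew, $\xi$ is a Killing field of unit length. Hence
$\xi(x)=Ix$ for a skew-symmetric orthogonal matrix $I$, that is, for an
orthogonal complex structure. Then $\theta=h(\xi,\cdot)$ and $J=I|_H$ form the
standard structure.
\end{proof}

\section{The Hessian equation in dimension three}

We keep the notation of the previous section and take $n=1$. Our goal is
Theorem~\ref{t:3D}, which shows that $\eta$ is closed unless $v\equiv0$.

\subsection{The transport equations}
Differentiating \eqref{e:H} gives $\nabla^2_{X,Y}\gr=-df(X)Y-dv(X)JY$. We
substitute this in \eqref{e:ric2} with $(X,Y)=(e,Je)$ and use \eqref{e:ric1}.
The result, which is equivalent to formula (4.2) of \cite{IV1}, is
\begin{equation}\label{e:gradv}
3\nabla v=(1-K)J\gr+2A\gr,\qquad\text{hence}\qquad 3V=(4-K)J\gr-4A\gr .
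\end{equation}
Write $\cX=\gr$ and $\cY=J\gr$, and on $U$ put $e_1=\cX/p$ and $e_2=\cY/p$. By
\eqref{e:H},
\begin{equation}\label{e:XY}
\begin{aligned}
&\cX f=p^2, &&\cX p=-fp, &&\cX N=0, &&\nabla_{\cX}e_1=-ve_2, &&\dv\cX=-2f,\\
&\cY f=0, &&\cY p=vp, &&\cY N=2vp^2, &&\nabla_{\cY}e_1=-fe_2, &&\dv\cY=2v.
\end{aligned}
\end{equation}
By \eqref{e:gradv}, on $U$ we have $V=-\alpha\cX+\beta\cY$ and
$\cX v=\frac12\alpha p^2$, where
\begin{equation}\label{e:ab}
\alpha=\tfrac43A(e_1,e_1),\qquad\beta=\tfrac13\big(4-K-4A(e_1,e_2)\big).
\end{equation}

\begin{lemma}
On $U$ we have
\begin{equation}\label{e:transport}
\cX\alpha=4f\alpha+4v\beta,\qquad\cY\beta=2f\alpha+2v\beta .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate \eqref{e:ddN} on $(\xi,\cX)$. Here $c=-\cX v=-\frac12\alpha p^2$ and
$d\eta(\xi,\cX)=g(JV,\cX)=-\beta p^2$. We obtain
\[
-f\alpha p^2-2v\beta p^2+\tfrac12\cX(\alpha p^2)=0,
\]
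which is the first equation. The identity $\dv V=0$ reads
$\cY\beta=\cX\alpha-2f\alpha-2v\beta$, and this gives the second.
\end{proof}

\subsection{The critical set}
Let $\mathcal C_+=\mathcal C\cap\{f>0\}$. At a point of $\mathcal C_+$ the map
$X\mapsto\nabla_X\gr$ is invertible by \eqref{e:H}, while
$\nabla_\xi\gr=\nabla v-A\gr=0$ by \eqref{e:gradv}. Therefore $\mathcal C_+$ is
an embedded one-dimensional submanifold tangent to $\xi$. The zeros of $v$ on
$\mathcal C_+$ are the critical points of $f|_{\mathcal C_+}$.

\begin{lemma}\label{l:flat}
Let $q\in\mathcal C_+$ and $v(q)\ne0$. Near $q$ we have
$|\alpha|+|\beta|=O(p^m)$ for every $m$. Moreover, $\xi v=-f$ at $q$.
\end{lemma}

\begin{proof}
Choose a unit horizontal field $E$ near $q$, with $\nabla E=\varpi\otimes JE$,
and write $\gr=(\re w)E+(\im w)JE$. The complex function $w$ is a submersion at
$q$, so we can complete it to coordinates $(t,w)$ on a neighborhood where
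$fv\ne0$. Put $w=pe^{i\vartheta}$. Then $e_1=\cos\vartheta\,E+\sin\vartheta\,JE$.
By \eqref{e:ab}, $\alpha$ and $\beta$ are smooth functions of $(t,p,\vartheta)$
up to $p=0$. By \eqref{e:XY}, $\cX\vartheta=-v-\varpi(\cX)$ and
$\cY\vartheta=-f-\varpi(\cY)$. Thus
\[
\cX=-fp\,\partial_p-v\,\partial_\vartheta+p\,\cX',\qquad
\cY=vp\,\partial_p-f\,\partial_\vartheta+p\,\cY',
\]
where $\cX'$ and $\cY'$ are combinations of $\partial_t$ and
$\partial_\vartheta$ with smooth coefficients.

Let $\alpha_m(t,\vartheta)$ and $\beta_m(t,\vartheta)$ be the Taylor
coefficients of order $m\ge0$ in $p$. Suppose that all coefficients of lower
order vanish. Then \eqref{e:transport} gives, with $f$ and $v$ evaluated at
$p=0$,
\[
(m+4)f\alpha_m+v\,\partial_\vartheta\alpha_m+4v\beta_m=0,\qquad
-2f\alpha_m+(m-2)v\beta_m-f\,\partial_\vartheta\beta_m=0 .
\]
For the coefficients of $e^{ik\vartheta}$ this is a linear system with
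determinant
\[
\big((m+4)f+ikv\big)\big((m-2)v-ikf\big)+8fv .
\]
Its real part is $fv(m^2+2m+k^2)$, which is non-zero unless $m=k=0$. In that
case we note that $\alpha_0$ has mean zero in $\vartheta$, because $A$ is
trace-free. By the first equation, $\beta_0$ has mean zero too. Hence
$\alpha_m=\beta_m=0$, and the first claim follows by induction.

From $\alpha_0=\beta_0=0$ we get $A=0$ and $K=4$ at $q$. By \eqref{e:gradv},
$3J\nabla v=(K-1)\gr+2JA\gr$. Taking the divergence at $q$, where $\gr=0$, gives
$6\,\xi v=-6f$.
\end{proof}

\subsection{Propagation from the critical set}

\begin{lemma}\label{l:prop}
The set $O_+=\{x:\ f(x)>0,\ v(\Pi(x))\ne0\}$ is open, and $V=0$ on $O_+$.
\end{lemma}

\begin{proof}
The set is open because $\Pi$ is continuous on $\{f>0\}$. On $\mathcal C$ we
have $V=0$ by \eqref{e:gradv}. Let $x\in O_+\cap U$, and put $q=\Pi(x)$ and
$\delta=f(x)$. Let $\Omega$ be the connected component containing $q$ of the
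closed set
\[
\{f\ge\delta,\ N\le f(q)^2\}.
\]
It contains $x$. By \eqref{e:XY}, $\Omega$ is preserved by the forward flow of
$\cX$. Where $v\ne0$, it is also preserved for short positive times by the flow
of $-\sgn(v)\cY$. Neither flow increases $N$.

\emph{Step 1: $\Omega$ is compact and $v\ne0$ on $\Omega\cap\mathcal C$.}
The Reeb flow is complete. The orbit of $q$ stays in $\mathcal C_+$ as long as
$f>0$. By Lemma~\ref{l:flat}, along this orbit $f'=v$ and $v'=-f$ as long as
$f>0$ and $v\ne0$. Thus $q$ lies on an open arc of $\mathcal C_+$ on which
$v\ne0$ and $f$ is strictly monotone with range $(0,\sqrt{\Phi(q)})$. The part
$I$ of this arc where $\delta\le f\le f(q)$ is compact, and it is a connected
component of $\mathcal C\cap\{\delta\le f\le f(q)\}$. The set
$\Omega\cap\mathcal C=\Pi(\Omega)$ is connected and contains $q$, so it lies in
$I$. By Lemma~\ref{l:flow}, every point of $\Omega$ is within distance $\pi$ of
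$I$. Being closed and bounded, $\Omega$ is compact.

\emph{Step 2: if $v$ has no zero on $\Omega_r=\Omega\cap\{N\le r\}$, then
$\alpha=\beta=0$ on $\Omega_r\cap U$.}
Since $\Omega_r$ is compact, we can fix $m$ so large that
\[
(m+4)f>4|v|\quad\text{and}\quad(m-2)|v|>2f\qquad\text{on }\Omega_r .
\]
By Lemma~\ref{l:flat}, $p^{-m}\max(|\alpha|,|\beta|)$ extends by zero to a
continuous function on $\Omega_r$. Suppose that its maximum is positive. It is
then attained at a point $y\in U$. If $|\alpha|\ge|\beta|$ at $y$, then
\eqref{e:XY} and \eqref{e:transport} give at $y$
\[
\cX(p^{-2m}\alpha^2)=2p^{-2m}\big((m+4)f\alpha^2+4v\alpha\beta\big)>0 .
\]
If $|\beta|\ge|\alpha|$ at $y$, they give
\[
-\sgn(v)\cY(p^{-2m}\beta^2)=2p^{-2m}\big((m-2)|v|\beta^2-2\sgn(v)f\alpha\beta\big)>0 .
\]
Both flows stay in $\Omega_r$, so either inequality contradicts the maximality.

\emph{Step 3: $v$ has no zero on $\Omega$.}
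Suppose otherwise, and choose a zero $y\in\Omega$ of $v$ with the least value
of $N$. By Step 1, $y\in U$. By Step 2, $\alpha=0$ on
$\Omega\cap U\cap\{N<N(y)\}$. Along the forward trajectory of $y$ the function
$v$ tends to $v(\Pi(y))\ne0$. Replacing $y$ by the last zero of $v$ on this
trajectory, we may assume that $v\ne0$ at all later points. The flow of
$-\sgn(v)\cY$ strictly decreases $N$, so each later point is a limit of points
of $\Omega\cap U$ with $N<N(y)$. Hence $\cX v=\frac12\alpha p^2=0$ along the
trajectory. This gives $v(\Pi(y))=v(y)=0$, a contradiction.

Steps 2 and 3 show that $\alpha=\beta=0$ at $x$.
\end{proof}

\begin{thrm}\label{t:3D}
Let $(M,h)$ be complete and three-dimensional, and let $f\not\equiv0$ satisfy
\eqref{e:hessian}. Then either $v\equiv0$, or $dv=-\eta$ on $M$.
\end{thrm}

\begin{proof}
Consider the closed sets
\[
M_1=\{dv+\eta=0\},\qquad M_2=\{v=0,\ dv=0\}.
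\]
They do not change when $f$ is replaced by $-f$. By Lemmas~\ref{l:prop} and
\ref{l:eta}, the set $O_+$ satisfies the hypotheses of Lemma~\ref{l:closed}.
Hence $O_+\cap U\subset M_1$.

We claim that $M=M_1\cup M_2$. If not, the complement is a non-empty open set
on which $v$ is not identically zero. It therefore contains a non-empty open
set $G$ on which $v$, $p$ and $f$ have no zeros. Shrinking $G$ and changing the
sign of $f$ if necessary, we may assume that $f>0$ on $G$. As $G$ does not meet
$O_+$, we have $v\circ\Pi=0$ on $G$. Thus all values of $\sqrt N=f\circ\Pi$ on
$G$ are critical values of $f|_{\mathcal C_+}$, and they form a null set by
Sard's theorem. This is impossible, since $\cY N=2vp^2\ne0$ on $G$.

By \eqref{e:dN}, $d\Phi=2v(\eta+dv)-dv(\gr)\,\theta$. This form vanishes on
$M_1$ and on $M_2$, so $\Phi$ is a positive constant. At a point of
$M_1\cap M_2$ we would have $v=0$ and $\eta=0$, hence $\Phi=0$. The two closed
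sets are therefore disjoint, and one of them is $M$.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and \ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main3}]
The form $\eta$ is closed, by Lemma~\ref{l:eta} if $n\ge2$ and by
Theorem~\ref{t:3D} if $n=1$. Now apply Theorem~\ref{t:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Rescale $\theta$ so that $k_0=4$, and let $f\not\equiv0$ be real with
$\triangle f=\lambda_1f$. By \eqref{e:BL},
\[
\int_Mf^2\vol\le2\int_Mg(Q^{-1}\gr,\gr)\vol\le\frac12\int_M|\gr|^2\vol
=\frac{\lambda_1}2\int_Mf^2\vol .
\]
Hence $\lambda_1\ge2$.

Suppose $\lambda_1=2$, so that both inequalities are equalities. The second
gives $Q^{-1}\gr=\frac14\gr$. By Theorem~\ref{t:BL}, a solution $\varphi=a+ib$
of $\cL\varphi=f$ then satisfies $Z_\varphi=\frac12\gr$, and
$(\nabla\gr)_{[-1]}=0$. The trace of the horizontal Hessian is $-2f$, and its
skew part is determined by \eqref{e:ric1}. Therefore $f$ satisfies
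\eqref{e:hessian}.

The imaginary and real parts of $Z_\varphi=\frac12\gr$ give
$\nabla b=\sqrt3J\nabla a$ and $\gr=-4\nabla a$. Hence $J\gr=\nabla f^*$ with
$f^*=-4b/\sqrt3$, and so $\eta=df^*+u\theta$ for some function $u$. By
Lemma~\ref{l:eta}, $d\eta$ vanishes on $H$, which forces $u=0$. Thus $\eta$ is
closed, and Theorem~\ref{t:closed} completes the proof.
\end{proof}

\section{Some examples}\label{ss:ex}

\subsection{Solutions which are constant along the Reeb field}
Let $\theta_0$ be the standard contact form on $S^3\subset\mathbb C^2$, with
coordinates $(z,w)$. For the form $4\theta_0$ the Hopf map is a Riemannian
submersion onto the unit two-sphere, and $\nabla$ projects to the Levi-Civita
connection. The function $f=|z|^2-|w|^2$ is the pull-back of a linear function.
Hence $\xi f=0$ and $\nabla^2f=-fg$ on $H$, which is \eqref{e:hessian}. The
structure and the function descend to the lens spaces $S^3/\mathbb Z_k$, where
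$\mathbb Z_k$ acts by scalars. These examples have $A=0$ and $S=2$, a case
which is not excluded by the argument in \cite[Section~6]{IV1}.

For a non-compact example, let $(t,\phi)$ be polar coordinates on $S^2$ and let
$\tau$ be the coordinate on $\mathbb R$. On $S^2\times\mathbb R$ put
\[
f=\cos t,\qquad a=\sin\frac{\pi f}2,\qquad b=\frac4\pi\cos\frac{\pi f}2,\qquad
\theta=a\,d\tau+b\,d\phi .
\]
The form $\theta$ is smooth, because $\sin^2t\,d\phi$ and $b/(1-f^2)$ are
smooth on $S^2$. Since $ab_t-ba_t=2\sin t$, we have
$\theta\wedge d\theta=2\sin t\,d\tau\wedge dt\wedge d\phi$, so $\theta$ is a
contact form. The horizontal fields
\[
E_1=\partial_t,\qquad E_2=\frac{a\,\partial_\phi-b\,\partial_\tau}{\sin t}
\]
satisfy $d\theta(E_1,E_2)=2$. We define $J$ by $JE_1=E_2$. Near the poles $H$
projects isomorphically onto $TS^2$, and $g=dt^2+a^{-2}\sin^2t\,d\phi^2$. This
metric is smooth, since $a^{-2}-1$ is a smooth multiple of $\sin^2t$. The
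metric $h$ is invariant under translations in $\tau$, hence complete. From
$\dv E_1=\cot t$ and $\dv E_2=0$ we get $\nabla_{E_1}E_1=0$ and
$\nabla_{E_2}E_1=\cot t\,E_2$. As $\gr=-\sin t\,E_1$, it follows that
$\nabla^2f=-fg$ on $H$. By \eqref{e:ric1}, $\xi f=0$, so \eqref{e:hessian}
holds.

\subsection{The coefficient of the torsion}
On the standard $S^3$ write $z=x+iy$ and $\rho=|w|^2$. Then $J\nabla x=\nabla y$
and $|\nabla x|^2=\rho$. The function $\rho$ is uniformly distributed on
$[0,1]$, and $\int x^2\vol=\frac12\int\rho\vol$. We consider smooth families of
pseudohermitian structures with fixed $H$, which depend on a parameter
$\epsilon$ and are standard at $\epsilon=0$. A dot denotes the derivative at
$\epsilon=0$.

\begin{lemma}\label{l:upper}
For every such family,
\[
\lambda_1(\epsilon)\le2+\frac\epsilon2\cdot
\frac{\int\big[\dot K\rho+4\dot A(\nabla x,J\nabla x)\big]\vol}{\int\rho\vol}
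+O(\epsilon^2).
\]
\end{lemma}

\begin{proof}
Fix $\varphi=-\frac14(x+i\sqrt3\,y)$. Form $Z=Z_\varphi$ and $F=\cL\varphi$ with
the deformed structure, and use its $L^2$ norms. The function $F$ has mean
zero. At $\epsilon=0$ we have $Z=\frac12\nabla x$ and $F=x$. Hence
$(\nabla Z)_{[-1]}$ and $\nabla F-2Z$ are $O(\epsilon)$. Using $\dv Z=-F$ and
then \eqref{e:boch}, we get
\begin{align*}
\|\nabla F\|^2&=\|\nabla F-2Z\|^2+4\|F\|^2-4\|Z\|^2
=2\|F\|^2+\int(Q-4g)(Z,\overline Z)\vol+O(\epsilon^2)\\
&=2\|F\|^2+\frac\epsilon4\int\big[\dot K\rho+4\dot A(\nabla x,J\nabla x)\big]\vol
+O(\epsilon^2).
\end{align*}
The claim follows from $\lambda_1\|F\|^2\le\|\nabla F\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $\delta>0$ with $4-12\delta>c$, and put
\[
k(\rho)=\frac1{\rho+\delta},\qquad
m(\rho)=2(\rho^2k)''=\frac{4\delta^2}{(\rho+\delta)^3}.
\]
By Lemma~\ref{l:def} of the Appendix there is a family with
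\[
\dot K=m(\rho)(1+\re z^2)\ge0,\qquad\dot A=-k(\rho)\im(dz\otimes dz).
\]
Since $dz(JX)=i\,dz(X)$ and $|dz(X)|^2=\rho|X|^2$, we have
$|\dot A|=k\rho\le1$ and $\dot A(\nabla x,J\nabla x)=-k\rho^2$. For small
$\epsilon>0$ the curvature condition of the theorem therefore holds with
\[
k_0=\min(K-c|A|)\ge4-c\,\epsilon-O(\epsilon^2)>0 .
\]
The function $\re z^2$ has mean zero on each level set of $\rho$. Moreover,
$\int_0^1m\rho\,d\rho\le2\delta$ and $k\rho^2\ge\rho-\delta$. Thus
Lemma~\ref{l:upper} gives
\[
2\lambda_1\le4+2\epsilon\int_0^1(m\rho-4k\rho^2)\,d\rho+O(\epsilon^2)
\le4-(4-12\delta)\epsilon+O(\epsilon^2).
\]
For small $\epsilon>0$ the right-hand side is less than $k_0$.
\end{proof}

\section{Appendix}

Here we construct the deformations of the standard $S^3$ used above. Let $u$ be
a real function and let $B$ be a trace-free symmetric endomorphism of $H$. The
contact form $e^{\epsilon u}\theta$ and the metric
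$e^{\epsilon u}g(e^{\epsilon B}\cdot,\cdot)$ determine a pseudohermitian
structure. Its first variation is the sum of the contributions of $u$ and $B$.

By the conformal transformation laws of \cite{Lee}, the contribution of $u$ to
$\dot K$ is $2\triangle u-4u$. Its contribution to $\dot A$ is zero if
$(\nabla\nabla u)_{[-1]}=0$. The contribution of $B$ is, see also \cite{CL},
\begin{equation}\label{e:var}
\dot A=\tfrac12L_\xi B,\qquad\dot K=\tfrac12\dv\dv B,
\end{equation}
where $L_\xi$ is the Lie derivative. The first formula follows from
$2A=L_\xi g$. For the second, take an orthonormal frame $e_1$, $e_2=Je_1$ with
$\nabla e_1=\varpi\otimes e_2$. Then $K=-d\varpi(e_1,e_2)$ and
\[
\varpi(e_1)=-\dv e_2,\qquad\varpi(e_2)=\dv e_1,\qquad
2\varpi(\xi)=g([\xi,e_1],e_2)-g([\xi,e_2],e_1).
\]
The deformed frame is $e^{-\epsilon B/2}e_a$, while $\xi$ and the volume form do
not change. Since $A=0$ at $\epsilon=0$, differentiation gives
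$\dot\varpi(X)=\frac12(\dv B)(JX)$ and $\dot\varpi(\xi)=0$. This proves
\eqref{e:var}.

\begin{lemma}\label{l:def}
For any smooth real functions $k$ and $m$ on $[0,1]$ there is a deformation of
the standard $S^3$ with
\[
\dot K=2(\rho^2k)''\re z^2+m(\rho),\qquad\dot A=-k(\rho)\im(dz\otimes dz).
\]
\end{lemma}

\begin{proof}
We add three deformations. First take $B=k(\rho)\re(dz\otimes dz)$. From
$\xi z=iz$ we get $\dot A=-k\im(dz\otimes dz)$. On the sphere,
\[
g(\nabla z,\nabla z)=0,\qquad g(\nabla z,\nabla\rho)=-2\rho z,\qquad
\dv\nabla z=-2z,\qquad\nabla_{\nabla z}\nabla z=-2z\nabla z .
\]
Hence $\dv(k\nabla z\otimes\nabla z)=-2(\rho k'+2k)z\nabla z$, and the
divergence of this field is $4(\rho^2k)''z^2$. Thus
$\dot K=2(\rho^2k)''\re z^2$.

Next let $\Theta=|\nabla\rho|^2=4\rho(1-\rho)$, so that
$\nabla^2\rho=\frac12\Theta'g$ on $H$. Take
$B=l(\rho)(d\rho\otimes d\rho-\frac12\Theta g)$ with $l$ smooth. This tensor is
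invariant under $\xi$, so $\dot A=0$. We have
$\dv B=(\frac12\Theta l'+\Theta'l)\,d\rho$, which gives
$\dot K=\frac14(\Theta^2l)''$.

Finally take $u=a\rho+b$ with constants $a$ and $b$. Then $\dot A=0$ and
$\dot K=a(12\rho-8)-4b$, which is an arbitrary affine function of $\rho$.

Choose $\widetilde m$ with $\widetilde m''=m$. Subtract from it the cubic
polynomial which has the same values and first derivatives at $0$ and $1$. The
difference equals $\frac14\Theta^2l$ for a smooth $l$, and the second
derivative of the cubic is affine. The last two deformations together therefore
give $\dot K=m$ and $\dot A=0$.
\end{proof}

\begin{thebibliography}{CCY}

\bibitem[BG]{BG} R. Beals, P. Greiner, \emph{Calculus on Heisenberg manifolds},
Ann. of Math. Studies 119, Princeton Univ. Press, 1988.

\bibitem[BL]{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the
Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log
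concave functions, and with an application to the diffusion equation}, J.
Funct. Anal. 22 (1976), 366--389.

\bibitem[CY]{CY} J. S. Case, P. Yang, \emph{The Lichnerowicz-Obata theorem for
the Kohn Laplacian in three dimensions}, arXiv:2006.05950.

\bibitem[CC1]{CC1} S.-C. Chang, H.-L. Chiu, \emph{Nonnegativity of CR Paneitz
operator and its application to the CR Obata's theorem}, J. Geom. Anal. 19
(2009), 261--287.

\bibitem[CC2]{CC2} S.-C. Chang, H.-L. Chiu, \emph{On the CR analogue of Obata's
theorem in a pseudohermitian 3-manifold}, Math. Ann. 345 (2009), 33--51.

\bibitem[CCY]{CCY} S. Chanillo, H.-L. Chiu, P. Yang, \emph{Embeddability for
3-dimensional Cauchy-Riemann manifolds and CR Yamabe invariants}, Duke Math. J.
161 (2012), 2909--2921.

\bibitem[CL]{CL} J.-H. Cheng, J. M. Lee, \emph{The Burns-Epstein invariant and
deformation of CR structures}, Duke Math. J. 60 (1990), 221--254.

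\bibitem[Chi]{Chi} H.-L. Chiu, \emph{The sharp lower bound for the first
positive eigenvalue of the sublaplacian on a pseudohermitian 3-manifold}, Ann.
Global Anal. Geom. 30 (2006), 81--96.

\bibitem[FS]{FS} G. B. Folland, E. M. Stein, \emph{Estimates for the
$\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure
Appl. Math. 27 (1974), 429--522.

\bibitem[Gr]{Gr} A. Greenleaf, \emph{The first eigenvalue of a sublaplacian on
a pseudohermitian manifold}, Comm. Partial Differential Equations 10 (1985),
191--217.

\bibitem[H]{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for
the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[IV1]{IV1} S. Ivanov, D. Vassilev, \emph{An Obata type result for the
first eigenvalue of the sub-Laplacian on a CR manifold with a divergence free
torsion}, arXiv:1203.5812.

\bibitem[IV2]{IV2} S. Ivanov, D. Vassilev, \emph{An Obata-type theorem on a
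three-dimensional CR manifold}, arXiv:1208.1040.

\bibitem[IV3]{IV3} S. Ivanov, D. Vassilev, \emph{The Lichnerowicz and Obata
first eigenvalue theorems and the Obata uniqueness result in the Yamabe problem
on CR and quaternionic contact manifolds}, arXiv:1504.03259.

\bibitem[Lee]{Lee} J. M. Lee, \emph{The Fefferman metric and pseudohermitian
invariants}, Trans. Amer. Math. Soc. 296 (1986), 411--429.

\bibitem[LL]{LL} S.-Y. Li, H.-S. Luk, \emph{The sharp lower bound for the first
positive eigenvalue of a sub-Laplacian on a pseudo-Hermitian manifold}, Proc.
Amer. Math. Soc. 132 (2004), 789--798.

\bibitem[LW]{LW} S.-Y. Li, X. Wang, \emph{An Obata-type theorem in CR
geometry}, J. Differential Geom. 95 (2013), 483--502.

\bibitem[Li]{Li} A. Lichnerowicz, \emph{G\'eom\'etrie des groupes de
transformations}, Dunod, Paris, 1958.

\bibitem[O]{O} M. Obata, \emph{Certain conditions for a Riemannian manifold to
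be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem[T1]{T1} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator
for embeddable CR manifolds}, Duke Math. J. 169 (2020), 3417--3438.

\bibitem[T2]{T2} Y. Takeuchi, \emph{Lower bounds for the critical CR GJMS
operator}, arXiv:2609.26371.

\end{thebibliography}

\end{document}
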